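\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\Airy}{\mathrm{Airy}(\beta)}
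\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Airy limit for $\beta$-additions through contour integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keating and Xu proved that, for every $\beta>0$, the largest eigenvalues of a $\beta$-addition of Gaussian and Laguerre ensembles converge to the $\Airy$ process, provided that all free cumulants are nonnegative. We give a short proof of their theorem. We write the Dunkl operator as an operator with an explicit resolvent, plus $1/N$ times an operator that depends only on $\beta$. Joint moments of power sums then become finite sums of contour integrals, and their limit follows from the maximum principle and dominated convergence. The proof uses no random walks and no cancellations. It does not depend on the signs of the free cumulants, so it also gives the extension to negative cumulants that Keating and Xu conjectured.
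\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Overview}
This article concerns the largest eigenvalues of a sum of independent random matrices at a general inverse temperature $\beta>0$. For a single Gaussian or Laguerre $\beta$-ensemble (G$\beta$E or L$\beta$E), Ram\'irez, Rider and Vir\'ag \cite{RRV} used tridiagonal models to prove that the edge limit is the $\Airy$ process. For sums of invariant matrices with $\beta=1,2$, edge universality was studied by Ahn \cite{Ahn} and by Ji and Park \cite{JP}. For general $\beta$ there are no matrices to add, and the sum is defined by multiplying Bessel generating functions \cite{GM}, \cite{BCG}.

Keating and Xu \cite{KX} proved that such a sum of Gaussian and Laguerre ensembles has the $\Airy$ limit when its free cumulants are nonnegative. Like Gorin, Xu and Zhang \cite{GXZ}, they expand high powers of Dunkl operators into signed sums over decorated lattice paths. Some classes of paths have diverging total weight. Their proof therefore needs a classification of local configurations and two cancellation procedures, in addition to ballot formulas, local limit theorems, invariance principles and tail bounds for conditioned walks.

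The closest later work is that of Xu \cite{Xu} on Jack processes. There the Nazarov--Sklyanin operators lead to an absolutely convergent Brownian expansion of the edge moments. That argument still rests on estimates for conditioned walks and on a positivity assumption, and it identifies the limit for $\beta\ge1$. Another route to the Airy limit is to verify a characterization of it, by pole evolution \cite{HZ} or by loop equations \cite{BH}. For instance, Huang, Xu and Xu \cite{HXX} combine \cite{HZ} with local laws at the edge to treat Dyson Brownian motion and corners processes with general initial data.

Here we prove the theorem of \cite{KX} by elementary complex analysis. We use neither estimates for walks, nor a local law, nor a characterization theorem. The only inputs from random matrix theory are standard facts about Bessel generating functions and the results of \cite{RRV} on the G$\beta$E and its limit.

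\subsection{Matrix additions for general $\beta$}
Let $B_\lambda(\vec x)$ be the Type-A multivariate Bessel function with parameter $\beta$, where $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$ and $\vec x=(x_1,\dots,x_N)$. The \emph{Bessel generating function} (BGF) of a random $\lambda$ is $\E[B_\lambda(\vec x)]$. We normalize the G$\beta$E $X(N)$ to have density proportional to
\begin{equation}\label{eq_gbe}
\prod_{i<j}(\lambda_i-\lambda_j)^\beta\prod_{i=1}^N\exp\Big(-\frac{\beta\lambda_i^2}{4N}\Big).
\end{equation}
Its BGF is $\prod_i\exp(Nx_i^2/\beta)$, see \cite{Ro}, \cite{BCG}. The $N\times L$ L$\beta$E $V_{N,L}$ has BGF $\prod_i(1-2x_i/\beta)^{-L\beta/2}$.

Fix $k\ge0$, $\alpha_0\ge0$ and nonzero real numbers $\alpha_1,\dots,\alpha_k$. Let $L_j=L_j(N)$ be positive integers with $L_j/N\to\gamma_j\in(0,\infty)$. The \emph{$\beta$-addition}
\begin{equation}\label{eq_addition}
\sqrt{\alpha_0}\,X(N)\boxplus_N^\beta\alpha_1V_{N,L_1}\boxplus_N^\beta\dots\boxplus_N^\beta\alpha_kV_{N,L_k}
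\end{equation}
is the random $\lambda=\lambda(N)$ which satisfies, for real $\vec x$ near $0$,
\begin{equation}\label{eq_bgf}
\E[B_\lambda(\vec x)]=G_N(\vec x):=\prod_{i=1}^N\bigg[\exp\Big(\frac{\alpha_0N}{\beta}x_i^2\Big)\prod_{j=1}^k\Big(1-\frac{2\alpha_j}{\beta}x_i\Big)^{-L_j\beta/2}\bigg].
\end{equation}
This is the definition used in \cite{KX}. The corresponding probability measure was constructed by Assiotis and Najnudel \cite{AN}.

\subsection{Main result}
The $\Airy$ process is the random sequence $\eta_1\ge\eta_2\ge\cdots$ such that the $-\eta_i$ are the eigenvalues of the stochastic Airy operator of \cite{RRV}. Put $\alpha_+=\max(0,\alpha_1,\dots,\alpha_k)$, with $1/\alpha_+=\infty$ if $\alpha_+=0$, and
\begin{equation}\label{eq_V}
V_N(z)=\frac1z+\alpha_0z+\sum_{j=1}^k\frac{L_j}{N}\,\frac{\alpha_j}{1-\alpha_jz}.
\end{equation}
Let $V$ be the same function with $\gamma_j$ in place of $L_j/N$. The \emph{free cumulants} are the coefficients in the expansion $V_N(z)=1/z+\sum_{l\ge1}\kappa_l(N)z^{l-1}$ at $0$. Our only assumption is that
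\begin{equation}\label{eq_soft}
\alpha_0>0,\qquad\text{or}\qquad\alpha_+>0,\qquad\text{or}\qquad\gamma_1+\dots+\gamma_k>1.
\end{equation}

\begin{thm}[Edge universality of $\beta$-additions]\label{thm:main}
Let $\beta>0$, let $\lambda(N)$ be the addition \eqref{eq_addition}, and assume \eqref{eq_soft}. With $\mu_+(N)$ and $\tilde C>0$ as in Proposition \ref{prop:main}, as $N\to\infty$,
\[
\left\{\frac{\lambda_i(N)-\mu_+(N)N}{N^{1/3}}\right\}_{i=1}^N\Longrightarrow\{\tilde C\eta_i\}_{i=1}^\infty .
\]
The convergence in distribution holds for the point processes, and also jointly for any fixed number of largest points.
\end{thm}

\begin{prop}\label{prop:main}
Under \eqref{eq_soft}, the function $V'$ has a unique zero $z_c$ in $(0,1/\alpha_+)$, and $V''(z_c)>0$. For large $N$, the function $V_N'$ has a unique zero $z_N$ in this interval, and $z_N\to z_c$. We set
\[
\mu_+(N)=V_N(z_N),\qquad\tilde C=2^{-1/3}V''(z_c)^{1/3}.
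\]
\end{prop}

\begin{remark}
The main theorem of \cite{KX} assumes that $L_j\ge N$, that $|\alpha_1|>\dots>|\alpha_k|$, and that $\kappa_l(N)\ge0$ for all $l$. When $k\ge1$, taking $l$ large and odd gives $\alpha_1>0$. Hence \eqref{eq_soft} holds, $\alpha_+=\alpha_1$, and $\mu_+(N)=1/z_N+\sum_l\kappa_l(N)z_N^{l-1}>0$. So Theorem \ref{thm:main} contains that theorem, with the same constants.
\end{remark}

\begin{remark}
It is conjectured in \cite[Section 7.1]{KX} that the sign condition on the cumulants can be dropped. When all $L_j\ge N$, the only nonzero addition excluded by \eqref{eq_soft} is a negative multiple of a single L$\beta$E with $\gamma_1=1$. This case includes the hard edge of the square L$\beta$E, so it has to be excluded. Theorem \ref{thm:main} proves the conjecture in all other cases.
\end{remark}

\begin{example}
Take $\alpha_0=0$, $k=1$, $\alpha_1=-1$ and $\gamma_1=\gamma>1$. The cumulants alternate in sign, and
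\[
z_c=\frac1{\sqrt\gamma-1},\qquad V(z_c)=-(\sqrt\gamma-1)^2,\qquad\tilde C=\frac{(\sqrt\gamma-1)^{4/3}}{\gamma^{1/6}}.
\]
These are the usual constants for the lower soft edge of the L$\beta$E. For $\gamma<4$ the point $z_c$ lies outside the disc of convergence of the cumulant series.
\end{example}

\subsection{Proof ingredients}
We follow the strategy of Soshnikov \cite{Sos}, as does \cite{KX}. We show that joint moments of power sums of degree of order $N^{2/3}$ have a limit that depends only on $\beta$, and we identify the limit from the Gaussian case. What is new is the computation of these moments.

Section \ref{sec:pre} recalls how Dunkl operators produce moments, as in \cite{BCG}, and proves three simple estimates on $V_N$.

In Section \ref{sec:dunkl} we write the Dunkl action as $\sT+N^{-1}\sQ$, where $\sQ$ depends only on $\beta$. This is the Dunkl operator at infinity of Sergeev and Veselov \cite{SV}, written for holomorphic functions in place of power sums. Closely related operators appear in \cite{NS}, \cite{CD} and \cite{Xu}. Expanding $\sT$ in monomials would produce lattice paths. We instead invert $V_N(z)-\sT$ in closed form, by the kernel method (see \cite{BF}), and expand only in $\sQ$. The result is an exact formula for the moments as a finite sum of contour integrals.

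In Section \ref{sec:asymptotics} we pass to the limit. Each integral has a universal limit because $V_N$ is approximately quadratic near $z_N$. Such universality at each fixed order is familiar from topological recursion, see \cite{EO}, and \cite{CDO} for the recursion at general $\beta$. To sum over all orders we prove one bound, Lemma \ref{lem:tail}. Its proof uses a sequence of shrinking discs, as in Ovsyannikov's approach to the Cauchy--Kovalevskaya theorem (see \cite{Ni}).

Section \ref{sec:proof} deduces the convergence in distribution.

\medskip
\noindent\textbf{Notations.} We write $\theta=\beta/2$, $\mu_N=\mu_+(N)$ and $\ii=\sqrt{-1}$. We always take $N$ large. The constants $C,c>0$ may change from line to line. They may depend on $\beta$, on the parameters of the addition, and on the numbers $l,t_1,\dots,t_l$ fixed below, but on nothing else.

\section{Bessel generating functions}\label{sec:pre}
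\subsection{Dunkl operators and moments}
Let $s_{ij}$ exchange $x_i$ and $x_j$. The Dunkl operators are
\[
\mathcal D_i=\partial_i+\theta\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j},\qquad i=1,\dots,N.
\]
We use the following standard facts, see \cite{Ro}, \cite[Section 2]{BCG} and \cite{AN}.
\begin{itemize}
\item $B_\lambda$ is entire and symmetric, $B_\lambda(0)=1$, $B_\lambda(\theta\vec x)=B_{\theta\lambda}(\vec x)$, and $|B_\lambda(\vec x)|\le\exp(\max_i|\lambda_i|\sum_j|x_j|)$.
\item $\sum_ip(\mathcal D_i)B_\lambda=\sum_ip(\lambda_i)\,B_\lambda$ for every polynomial $p$.
\item $B_\lambda(x,0,\dots,0)$ is the mean of $\exp(x\sum_i\omega_i\lambda_i)$ over a Dirichlet$(\theta,\dots,\theta)$ vector $(\omega_1,\dots,\omega_N)$.
\end{itemize}
With positive probability the weight $\omega_i$ of an eigenvalue of largest modulus exceeds $3/4$, and then $|\sum_i\omega_i\lambda_i|\ge\frac12\max_i|\lambda_i|$. So the finiteness of \eqref{eq_bgf} at $(\pm x,0,\dots,0)$ shows that, for each $N$, $\max_i|\lambda_i|$ has an exponential moment. Hence \eqref{eq_bgf} holds in a complex neighborhood of $0$, and we may apply Dunkl operators under the expectation. With $\tilde G(\vec x)=G_N(\theta\vec x)$ this gives, for all polynomials $p_1,\dots,p_l$,
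\begin{equation}\label{eq_moments}
\E\bigg[\prod_{j=1}^l\sum_{i=1}^Np_j\Big(\frac{\lambda_i}{N}\Big)\bigg]=\bigg[\prod_{j=1}^l\sum_{i=1}^Np_j\Big(\frac{\mathcal D_i}{\theta N}\Big)\bigg]\tilde G\,\bigg|_{\vec x=0}.
\end{equation}

\subsection{Connection to free probability}
We use the free L\'evy--Khintchine form \cite{Ma} of $V_N$, which is immediate from \eqref{eq_V}:
\begin{equation}\label{eq_LK}
V_N(z)=\frac1z+\kappa_1(N)+\int\frac{\nu_N(ds)}{1/z-s},\qquad\nu_N=\alpha_0\delta_0+\sum_{j=1}^k\frac{L_j}{N}\alpha_j^2\,\delta_{\alpha_j}.
\end{equation}
The measure $\nu_N$ is positive whatever the signs of the $\alpha_j$. This takes the place of the positivity of the cumulants.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\nu=\lim\nu_N$ and $J(z)=\int(1/z-s)^{-2}\nu(ds)$, so that $V'(z)=(J(z)-1)/z^2$. On $(0,1/\alpha_+)$ we have $J'>0$ and $J(0+)=0$. At the right endpoint, $J$ tends to $\infty$ if $\alpha_0>0$ or $\alpha_+>0$, and to $\sum_j\gamma_j$ otherwise. So $J=1$ at exactly one point $z_c$, and $V''(z_c)=J'(z_c)/z_c^2>0$. The same argument applies to $V_N$ for large $N$, and $z_N\to z_c$ because $V_N'\to V'$.
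\end{proof}

In particular,
\begin{equation}\label{eq_critical}
\int\frac{\nu_N(ds)}{(1/z_N-s)^2}=1.
\end{equation}
Let $a=\max(0,|\alpha_1|,\dots,|\alpha_k|)$, $w(z)=1/z+a$ and $w_N=w(z_N)$. For $0\le\eps\le1$ and $|\phi|\le\pi$ put
\[
\Omega_\eps=\{0\}\cup\{z\ne0:|w(z)|>w_N+\eps\},\qquad z(\eps,\phi)=\frac1{(w_N+\eps)e^{\ii\phi}-a}.
\]
Since $w_N>a$, each $\Omega_\eps$ is an open disc, symmetric about the real axis and contained in $\{|z|<z_N\}$. The discs shrink as $\eps$ grows, and $z_N\in\partial\Omega_0$. The map $\phi\mapsto z(\eps,\phi)$ runs clockwise around $\partial\Omega_\eps$. Finally, let $b_N=a+1-\kappa_1(N)$ and
\[
K(x,z)=\frac{x-z}{x\,(V_N(z)-V_N(x))},\qquad U_N(z)=\frac{V_N(z)+b_N}{\mu_N+b_N}.
\]

\begin{lem}\label{lem:V}
The only pole of $V_N$ in $\Omega_0$ is $0$, and $1\le\mu_N+b_N\le C$. Moreover:
\begin{enumerate}
\item[(a)] $\dist(\overline{\Omega}_{\eps'},\partial\Omega_\eps)\ge c(\eps'-\eps)$ for $0\le\eps<\eps'\le1$.
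\item[(b)] $K$ is holomorphic on $\Omega_0^2$, with $K(0,z)=z$ and $K(x,0)=0$. For $\eps>0$ we have $|K|\le C/\eps$ on $\Omega_\eps^2$.
\item[(c)] For $z=z(\eps,\phi)$,
\[
|z-z_N|+|\partial_\phi V_N(z)|\le C(\eps+|\phi|),\qquad|U_N(z)|\le\exp(C\eps^2-c\phi^2).
\]
\end{enumerate}
\end{lem}

\begin{proof}
In the variable $w=w(z)$ we have
\[
V_N(z)+b_N=F(w):=w+1+\int\frac{\nu_N(ds)}{w-(a+s)},
\]
and $0\le a+s\le w_N-c$ on the support of $\nu_N$. This gives the first two claims.

(a) If $z\in\partial\Omega_\eps$ and $z'\in\partial\Omega_{\eps'}$, then $|z-z'|=|zz'|\,|w(z)-w(z')|\ge(\eps'-\eps)/(w_N+1+a)^2$.

(b) We argue as in \cite{Bi}. By \eqref{eq_LK},
\[
K(x,z)=z\left(1-\int\frac{\nu_N(ds)}{(1/x-s)(1/z-s)}\right)^{-1}.
\]
For $x\in\Omega_\eps$ and $s$ in the support of $\nu_N$,
\[
|1/x-s|>w_N+\eps-(a+s)\ge(1+\eps/w_N)(1/z_N-s).
\]
By \eqref{eq_critical}, the integral therefore has modulus strictly less than $(1+\eps/w_N)^{-2}$ on $\Omega_\eps^2$. This holds for $\eps=0$ as well, and (b) follows.

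(c) Let $w=(w_N+\eps)e^{\ii\phi}$. We have $F'(w_N)=0$, and $|F''|\le C$ on $\{|w|\ge w_N\}$. Hence $|F'(w)|\le C(\eps+|\phi|)$ and $F(|w|)\le F(w_N)+C\eps^2$. The first bound follows, since $\partial_\phi V_N(z)=\ii wF'(w)$ and $|z-z_N|=|zz_N|\,|w-w_N|$. For the second bound, the triangle inequality gives
\[
|F(w)|\le F(|w|)-\big(|w|+1-|w+1|\big)\le F(w_N)+C\eps^2-c\phi^2 .
\]
Divide by $F(w_N)=\mu_N+b_N$.
\end{proof}

\section{Dunkl actions and contour integrals}\label{sec:dunkl}
\subsection{Main and auxiliary variables}
Let $\cF_d$ be the space of holomorphic functions $f(x;\vec y)=f(x;y_1,\dots,y_d)$ on $\Omega_0^{d+1}$, and let $\cF=\bigoplus_{d\ge0}\cF_d$ be the algebraic direct sum. To $f\in\cF_d$ and $1\le i\le N$ we attach the following function of $\vec x\in\Omega_0^N$:
\[
[f]_i=\int f(x_i;y_1,\dots,y_d)\,\varrho(dy_1)\cdots\varrho(dy_d),\qquad\varrho=\sum_{j=1}^N(\delta_{x_j}-\delta_0).
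\]
We extend this notation, and all operators below, to $\cF$ by linearity. Suppose that $f\in\cF$ does not depend on $x$. Then $[f]_i$ does not depend on $i$. Since $\varrho=0$ at $\vec x=0$, its value at $\vec x=0$ is the $\cF_0$-component of $f$. We denote this number by $\langle f\rangle$.

For $f\in\cF_d$ define
\begin{align*}
\sT f&=V_N(x)f(x;\vec y)-\frac{f(0;\vec y)}{x}&&\in\cF_d,\\
\sQ^+f&=\frac{f(x;y_2,\dots,y_{d+1})-f(y_1;y_2,\dots,y_{d+1})}{x-y_1}&&\in\cF_{d+1},\\
\sQ^-f&=\sum_{j=1}^d(\partial_{y_j}f)(x;y_1,\dots,y_{j-1},x,y_j,\dots,y_{d-1})&&\in\cF_{d-1},\\
\sP f&=Nf(0;y_1,\dots,y_d)+f(y_1;y_2,\dots,y_{d+1})&&\in\cF_d\oplus\cF_{d+1},
\end{align*}
where $\sQ^-=0$ on $\cF_0$. Put
\[
\sQ=\sQ^++\theta^{-1}\sQ^-+(\theta^{-1}-1)\partial_x,\qquad\sL=\sT+N^{-1}\sQ .
\]

\begin{lem}\label{lem:action}
For all polynomials $p_1,\dots,p_l$, with $1\in\cF_0$ the constant function,
\[
\E\bigg[\prod_{j=1}^l\sum_{i=1}^Np_j\Big(\frac{\lambda_i}{N}\Big)\bigg]=\big\langle\sP p_l(\sL)\cdots\sP p_1(\sL)\,1\big\rangle .
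\]
\end{lem}

\begin{proof}
The function $\tilde G$ is symmetric, and $\partial_i\log\tilde G=\theta N(V_N(x_i)-1/x_i)$. So, as operators near $\vec x=0$,
\begin{equation}\label{eq_conjugate}
\tilde G^{-1}\frac{\mathcal D_i}{\theta N}\tilde G=V_N(x_i)-\frac1{x_i}+\frac{\partial_i}{\theta N}+\frac1N\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}.
\end{equation}
The variable $x_i$ enters $[f]_i$ through the first argument of $f$ and through each copy of $\varrho$. Hence
\[
\partial_i[f]_i=[\partial_xf+\sQ^-f]_i .
\]
Next, $s_{ij}[f]_i=[f]_j$ and $\sum_{j\ne i}\delta_{x_j}=\varrho+N\delta_0-\delta_{x_i}$. Hence
\[
\sum_{j\ne i}\frac{[f]_i-[f]_j}{x_i-x_j}=\Big[\sQ^+f+N\,\frac{f(x;\vec y)-f(0;\vec y)}{x}-\partial_xf\Big]_i .
\]
Thus the operator \eqref{eq_conjugate} sends $[f]_i$ to $[\sL f]_i$. Finally, $\sum_i\delta_{x_i}=N\delta_0+\varrho$ gives $\sum_i[f]_i=[\sP f]_1$, and $\sP f$ does not depend on $x$. Apply these identities to the $l$ factors in \eqref{eq_moments} in turn.
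\end{proof}

\subsection{An exact formula for the moments}
For $z\in\Omega_0$ and $f\in\cF_d$ define
\begin{gather*}
\sS_zf=K(x,z)\,\frac{f(x;\vec y)-f(z;\vec y)}{x-z}=\frac{f(x;\vec y)-f(z;\vec y)}{x\,(V_N(z)-V_N(x))},\\
\sA_zf=\frac xN\,\sQ\sS_zf,\qquad\sE_zf=f(z;y_1,\dots,y_d)+\frac1N(\sS_zf)(y_1;y_2,\dots,y_{d+1}).
\end{gather*}
By Lemma \ref{lem:V}(b) these operators map $\cF$ to $\cF$, and the results are jointly holomorphic in $z$ and the other variables. For $r\ge0$ and $f\in\cF$ independent of $x$, put
\[
\sW^{(r)}_zf=\sE_z\sA_z^r\big((x-z_N)f\big).
\]
This is again independent of $x$.

\begin{lem}\label{lem:contour}
Let $p$ be a polynomial of degree $M$, and let $f\in\cF$ be independent of $x$. Then
\[
\sP p(\sL)f=\sum_{r=0}^M\frac N{2\pi\ii}\oint p(V_N(z))\,\sW_z^{(r)}f\;dV_N(z),
\]
where the contour goes once clockwise around $0$ in $\Omega_0$.
\end{lem}

\begin{proof}
For $g\in\cF$ let $\sR_zg=\sS_z(xg)$. Since $K(0,z)=z$, we have $(\sR_zg)(0;\vec y)=zg(z;\vec y)$. The definitions then give
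\begin{equation}\label{eq_resolvent}
(V_N(z)-\sT)\sR_zg=g,\qquad\sP\sR_zg=N\sE_z(xg),\qquad\frac xN\,\sQ\sR_zg=\sA_z(xg).
\end{equation}
Write $O(z^n)$ for $z^n$ times an element of $\cF$ that is jointly holomorphic in $z$ near $0$. The operators $\sQ$ and $\sL$ preserve this class, and $\sR_z$ raises $n$ by one because $K(x,0)=0$. Let
\[
g_z=\sum_{r=0}^MN^{-r}\sR_z(\sQ\sR_z)^rf=O(z).
\]
By the first identity in \eqref{eq_resolvent} and telescoping,
\[
(V_N(z)-\sL)g_z=f-N^{-M-1}(\sQ\sR_z)^{M+1}f=f+O(z^{M+1}).
\]
Thus $g_z=V_N(z)^{-1}(f+\sL g_z)+O(z^{M+2})$. Iterating this relation gives
\[
g_z=\sum_{n=0}^MV_N(z)^{-n-1}\sL^nf+O(z^{M+2}).
\]
The function $p(V_N)V_N'$ has a pole of order $M+2$ at $0$, and $V_N$ maps a small clockwise circle around $0$ to a large counterclockwise loop. Therefore
\[
\frac1{2\pi\ii}\oint p(V_N(z))\,g_z\,dV_N(z)=p(\sL)f .
\]
Now apply $\sP$. By the other two identities in \eqref{eq_resolvent}, $\sP g_z=N\sum_{r=0}^M\sE_z\sA_z^r(xf)$. Since $\sS_zf=0$, replacing $xf$ by $(x-z_N)f$ changes this sum only by $-Nz_Nf$. This does not change the integral, because $\oint p(V_N)\,dV_N=0$.
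\end{proof}

We apply the two lemmas to $p_j(u)=\big((u+b_N)/(\mu_N+b_N)\big)^{M_j}$. For $\vec r\in\Z_{\ge0}^l$ put
\[
u_i=\frac{\lambda_i/N+b_N}{\mu_N+b_N},\qquad W_{\vec r}(z_1,\dots,z_l)=\big\langle\sW^{(r_l)}_{z_l}\cdots\sW^{(r_1)}_{z_1}1\big\rangle .
\]
We obtain
\begin{equation}\label{eq_exact}
\E\bigg[\prod_{j=1}^l\sum_{i=1}^Nu_i^{M_j}\bigg]=\sum_{\vec r:\ 0\le r_j\le M_j}\oint\cdots\oint W_{\vec r}(z_1,\dots,z_l)\prod_{j=1}^lU_N(z_j)^{M_j}\,\frac{N\,dV_N(z_j)}{2\pi\ii}.
\end{equation}
Each $W_{\vec r}$ is holomorphic on $\Omega_0^l$. So in each term we may take all contours to be $\partial\Omega_\eps$, with any $\eps\in(0,1]$, and $\eps$ may depend on $\vec r$.

\section{Asymptotics}\label{sec:asymptotics}
Throughout this section $l$ is fixed and $n=n(\vec r)=l+r_1+\dots+r_l$. This is the total number of operators $\sA$ and $\sE$ in $W_{\vec r}$.

\subsection{Tail estimate}
\begin{lem}\label{lem:tail}
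Let $N^{-1/2}\le\eps\le1$ and $z_1,\dots,z_l\in\partial\Omega_\eps$. Then for every $\vec r$,
\[
|W_{\vec r}(z_1,\dots,z_l)|\le C\left(\frac{Cn\log(n+1)}{N\eps^3}\right)^{n-l}\prod_{j=1}^l|z_j-z_N| .
\]
\end{lem}

\begin{proof}
Let $g$ be holomorphic near the closure of a disc $D$, and let $z\in D$. By the maximum principle,
\begin{equation}\label{eq_max}
|g'(z)|\le\sup_{x\in D}\left|\frac{g(x)-g(z)}{x-z}\right|\le\frac{2\sup_D|g|}{\dist(z,\partial D)}.
\end{equation}
We apply this on the discs $D_p=\Omega_{\eps(n+p)/(3n)}$, $0\le p\le n$, which shrink from $\Omega_{\eps/3}$ to $\Omega_{2\eps/3}$. For $f=\sum_{d\le p}f_d$ with $f_d\in\cF_d$, put
\[
\|f\|_p=\sum_{d\le p}\sup\big\{|f_d(x;\vec y)|:\ x\in D_p,\ y_1\in D_{p-1},\ \dots,\ y_d\in D_{p-d}\big\}.
\]
A new auxiliary variable is always inserted in the first position, so older variables range over larger discs. Fix $p<n$ and $z\in\partial\Omega_\eps$.

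By Lemma \ref{lem:V}(a,b), we have $\dist(z,\partial D_p)\ge c\eps$, and $|K(x,z)|\le C/\eps$ for $x\in D_p$. So \eqref{eq_max} gives
\begin{equation}\label{eq_Sbound}
\|\sS_zf\|_p\le C\eps^{-2}\|f\|_p,\qquad\|f(z;\cdot)\|_p\le\|f\|_p .
\end{equation}

Next we bound $\|\sQ f\|_{p+1}$. Here $x\in D_{p+1}$ and $y_i\in D_{p+1-i}$. In each term of $\sQ f$, the $i$-th auxiliary argument of $f$ is one of $x$, $y_{i-1}$, $y_i$, $y_{i+1}$, so it lies in $D_{p-i}$. By Lemma \ref{lem:V}(a),
\[
\dist(x,\partial D_{p-j})\ge c(j+1)\eps/n,\qquad0\le j\le p .
\]
Using \eqref{eq_max} on $D_p$, we see that $\sQ^+f$ and $\partial_xf$ each contribute at most $Cn\eps^{-1}\|f\|_p$. Using it on $D_{p-j}$, we see that the $j$-th term of $\sQ^-f$ contributes at most $Cn\eps^{-1}(j+1)^{-1}\|f\|_p$. Summing over $j\le p$ gives
\begin{equation}\label{eq_Qbound}
\|\sQ f\|_{p+1}\le Cn\log(n+1)\,\eps^{-1}\|f\|_p .
\end{equation}

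From \eqref{eq_Sbound}, \eqref{eq_Qbound}, $|x|\le C$ and $N\eps^2\ge1$ we get
\begin{equation}\label{eq_step}
\|\sA_zf\|_{p+1}\le q\|f\|_p,\qquad\|\sE_zf\|_{p+1}\le C\|f\|_p,\qquad\text{where }q=\frac{Cn\log(n+1)}{N\eps^3}.
\end{equation}

The first operator in $\sW_z^{(r)}$ acts on $g=(x-z_N)f$, with $f$ independent of $x$. In this case $\sS_zg=K(x,z)f$ and $g(z;\cdot)=(z-z_N)f$. Also $|z-z_N|\ge c\eps$ by Lemma \ref{lem:V}(a), so $|K(x,z)|\le C\eps^{-2}|z-z_N|$. Therefore \eqref{eq_Sbound}, and with it \eqref{eq_step}, holds for $g$ with $|z-z_N|\,\|f\|_p$ in place of $\|g\|_p$. It follows that, for $p+r<n$,
\[
\|\sW_z^{(r)}f\|_{p+r+1}\le Cq^r\,|z-z_N|\,\|f\|_p .
\]
Apply this $l$ times, starting from $\|1\|_0=1$.
\end{proof}

\subsection{Convergence of the moments}
Define the scales
\[
\sigma=\big(NV_N''(z_N)/2\big)^{1/3},\qquad\tau=N(\mu_N+b_N)/\sigma .
\]
Then $\sigma/N^{1/3}\to\tilde C$, and $\tau$ is of order $N^{2/3}$.

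The limiting objects are holomorphic functions $f(\xi;\vec y)$ whose arguments lie in the right half-plane $\HH=\{\operatorname{Re}\xi>0\}$. The operator $\sQ$ acts on them by the same formula as before, with $\xi$ in place of $x$. For $\zeta\in\HH$ put
\[
\hat\sA_\zeta f=\sQ\left[\frac{f(\xi;\vec y)-f(\zeta;\vec y)}{\xi^2-\zeta^2}\right],\qquad\hat\sW^{(r)}_\zeta f=\hat\sA_\zeta^r(-\xi f)\Big|_{\xi=\zeta},\qquad\hat W_{\vec r}=\big\langle\hat\sW^{(r_l)}_{\zeta_l}\cdots\hat\sW^{(r_1)}_{\zeta_1}1\big\rangle .
\]
The only parameter in these definitions is $\beta$.

\begin{thm}\label{thm:moments}
Let $M_1,\dots,M_l$ be integers depending on $N$, with $M_j/\tau\to t_j\in(0,\infty)$. Then
\begin{equation}\label{eq_limit}
\E\bigg[\prod_{j=1}^l\sum_{i=1}^Nu_i^{M_j}\bigg]\longrightarrow\Phi_\beta(\vec t\,):=\sum_{\vec r\in\Z_{\ge0}^l}\int\cdots\int\hat W_{\vec r}(\zeta_1,\dots,\zeta_l)\prod_{j=1}^le^{t_j\zeta_j^2}\,\frac{\zeta_j\,d\zeta_j}{\pi\ii},
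\end{equation}
where each $\zeta_j$ runs upward along the line $\operatorname{Re}\zeta_j=n^{2/5}$. The series converges absolutely, and it depends only on $\beta$ and $\vec t$.
\end{thm}

\begin{proof}
In the term $\vec r$ of \eqref{eq_exact} take $z_j=z(\eps,\phi_j)$, where
\[
\eps=\frac{n^{2/5}}{\sigma z_N^2},\qquad\phi_j=\frac{v_j}{\sigma z_N^2w_N}.
\]
Since $n\le CN^{2/3}$, we have $cN^{-1/3}\le\eps\le CN^{-1/15}$. So for large $N$, Lemma \ref{lem:tail} applies to every term. Now \eqref{eq_exact} is the sum over $\vec r\in\Z^l_{\ge0}$ of the integral over $\vec v\in\R^l$ of
\begin{equation}\label{eq_integrand}
\sigma^lW_{\vec r}(z_1,\dots,z_l)\prod_{j=1}^lU_N(z_j)^{M_j}\,\frac{N}{2\pi\ii\sigma}\,\partial_{v_j}V_N(z_j),
\end{equation}
which we take to be $0$ if some $r_j>M_j$ or some $|\phi_j|>\pi$. We use dominated convergence in $(\vec r,\vec v)$.

\medskip
\noindent\textbf{Domination.} We have $N\eps^3\ge cn^{6/5}$, $M_j\eps^2\le Cn^{4/5}$ and $M_j\phi_j^2\ge cv_j^2$. By Lemmas \ref{lem:tail} and \ref{lem:V}(c), the modulus of \eqref{eq_integrand} is at most
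\[
C\big(Cn^{-1/5}\log(n+1)\big)^{n-l}\,e^{Cn^{4/5}}\prod_{j=1}^l\big(n^{2/5}+|v_j|\big)^2e^{-cv_j^2}.
\]
This bound does not depend on $N$. Its integral over $\vec v$ decays faster than exponentially in $n$, and at most $n^l$ vectors $\vec r$ have a given $n$. So it is summable.

\medskip
\noindent\textbf{Pointwise limit.} Fix $\vec r$. Substitute $x=z_N-\xi/\sigma$ and $z=z_N-\zeta/\sigma$, and make the same substitution in the auxiliary variables. The disc $\Omega_0$ contains $0$ and has rightmost boundary point $z_N$, so in the new variable it eventually contains any compact subset of $\HH$. By Taylor's formula,
\[
H_N(\xi):=\frac N\sigma\big(V_N(z_N-\xi/\sigma)-\mu_N\big)\longrightarrow\xi^2
\]
locally uniformly. Each term of $\sQ$ is a derivative or a divided difference, so the substitution turns $\sQ$ into $-\sigma\sQ$. In the new variables, with $\vec y$ suppressed, we therefore have
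\[
\frac1N\sS_zf=-\frac1{\sigma x}\cdot\frac{f(\xi)-f(\zeta)}{H_N(\xi)-H_N(\zeta)},\qquad\sA_zf=x\,\sQ\left[\frac1x\cdot\frac{f(\xi)-f(\zeta)}{H_N(\xi)-H_N(\zeta)}\right].
\]
Here $x\to z_c\ne0$. Also $(H_N(\xi)-H_N(\zeta))/(\xi-\zeta)\to\xi+\zeta$, which has no zeros in $\HH^2$. Derivatives and divided differences preserve locally uniform convergence of holomorphic functions. Hence, if $f_N\to f$ locally uniformly, then $\sA_zf_N\to\hat\sA_\zeta f$ and $\sE_zf_N\to f|_{\xi=\zeta}$, locally uniformly in all variables. Since $\sigma(x-z_N)=-\xi$, we conclude that
\[
\sigma^lW_{\vec r}(z_N-\zeta_1/\sigma,\dots,z_N-\zeta_l/\sigma)\longrightarrow\hat W_{\vec r}(\zeta_1,\dots,\zeta_l)
\]
locally uniformly on $\HH^l$.

Now fix $\vec v$ as well. Our choice of $\eps$ and $\phi_j$ gives $\sigma(z_N-z_j)\to\zeta_j:=n^{2/5}+\ii v_j$ and $-\sigma\,\partial_{v_j}z_j\to\ii$. Since $U_N=1+H_N/\tau$ in the new variable,
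\[
U_N(z_j)^{M_j}\to e^{t_j\zeta_j^2},\qquad\frac N\sigma\,\partial_{v_j}V_N(z_j)\to2\ii\zeta_j .
\]
So \eqref{eq_integrand} converges to the integrand in \eqref{eq_limit}.
\end{proof}

\begin{example}
For $\beta=2$ and $l=1$ one finds $\hat W_0=-\zeta$, $\hat W_1=0$ and $\hat W_2=1/(32\zeta^5)$. These terms contribute $(1+t^3/12)/(2\sqrt\pi\,t^{3/2})$ to $\Phi_2(t)$. This matches the first two terms of the known formula $\E[\sum_ie^{t\eta_i}]=e^{t^3/12}/(2\sqrt\pi\,t^{3/2})$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}
Put
\[
\hat\lambda_i=\frac{\lambda_i-N\mu_N}{\sigma}=\tau(u_i-1),\qquad\ell_i=\tau\log|u_i| .
\]
By a \emph{test function} we mean a bounded continuous $h:\R\to\R$ that vanishes near $-\infty$. We write
\[
\mathcal X_N(h)=\sum_ih(\hat\lambda_i),\qquad\mathcal Y_N(h)=\sum_ih(\ell_i),\qquad\mathcal A(h)=\sum_ih(\eta_i).
\]
Indices with $u_i=0$ are left out of all sums involving $\ell_i$.

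\subsection{Limit Laplace transform}
\begin{lem}\label{lem:laplace}
Let $h$ be a test function.
\begin{enumerate}
\item[(a)] For each $l\ge1$, $\E[\mathcal Y_N(h)^l]$ converges to a finite limit that depends only on $\beta$, $h$ and $l$.
\item[(b)] $\mathcal X_N(h)-\mathcal Y_N(h)\to0$ in probability.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $\Lambda_N(\vec t\,)=\E[\prod_{j=1}^l\sum_ie^{t_j\ell_i}]$ is nonnegative and convex on $(0,\infty)^l$. When all the $\tau t_j$ are even integers, it equals the left-hand side of \eqref{eq_limit} with $M_j=\tau t_j$. A convex function on a box is bounded above by its values at the corners. So by Theorem \ref{thm:moments} the $\Lambda_N$ are locally bounded, uniformly in $N$, and hence locally equicontinuous. Rounding the $\tau t_j$ to even integers now shows that $\Lambda_N\to\Phi_\beta$ on $(0,\infty)^l$.

For $\vec s$ near $0$, $\Lambda_N(1+s_1,\dots,1+s_l)$ is the moment generating function of the finite measure
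\[
\E\bigg[\sum_{i_1,\dots,i_l}e^{\ell_{i_1}+\dots+\ell_{i_l}}\,\delta_{(\ell_{i_1},\dots,\ell_{i_l})}\bigg]
\]
on $\R^l$. By the continuity theorem for moment generating functions, these measures converge weakly to a finite measure determined by $\Phi_\beta$. Integrating the bounded continuous function $\prod_jh(x_j)e^{-x_j}$ gives (a).

(b) Suppose that $h$ vanishes on $(-\infty,1-R]$. For large $N$, only indices in $I=\{i:\ell_i\ge-R\}$ contribute to either sum. Since $\E[\sum_ie^{\ell_i}]$ is bounded, both $|I|$ and $\max_i\ell_i$ are bounded above in probability. Choose even integers $M$ with $M/\tau\to1$. By Theorem \ref{thm:moments},
\[
\E\Big[\sum_iu_i^M(1-u_i)^2\Big]\longrightarrow\Phi_\beta(1)-2\Phi_\beta(1)+\Phi_\beta(1)=0 .
\]
All the summands are nonnegative, and an index $i\in I$ with $u_i<0$ contributes at least $e^{-RM/\tau}$. So with probability tending to one, $u_i>0$ for all $i\in I$. On this event $\hat\lambda_i=\tau(e^{\ell_i/\tau}-1)$ for $i\in I$. Hence $\max_{i\in I}|\hat\lambda_i-\ell_i|\to0$ in probability, and (b) follows from the continuity of $h$.
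\end{proof}

\subsection{Matching with Airy($\beta$)}
We use the following three results.

\begin{prop}[{\cite[Theorems 1.1--1.3]{RRV}}]\label{prop:RRV}
Let $\beta>0$ and $m\ge1$.
\begin{enumerate}
\item[(a)] For the G$\beta$E \eqref{eq_gbe}, the vector $\big(N^{-1/3}(\lambda_i-2N)\big)_{i\le m}$ converges in distribution to $(\eta_i)_{i\le m}$.
\item[(b)] There is a Markov kernel $\mathfrak p$, independent of $m$, with $\mathfrak p(x,\cdot)$ supported on $[x,+\infty]$, such that
\[
\PP[\eta_m>x]=\int_{\R^m}\mathfrak p(x,dx_1)\,\mathfrak p(x_1,dx_2)\cdots\mathfrak p(x_{m-1},dx_m).
\]
\item[(c)] $\PP[\eta_1<-x]=\exp\big(-\beta x^3(1+o(1))/24\big)$ as $x\to\infty$. In particular, $\PP[\eta_1>x]<1$ for every $x\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h$ be a test function. We first check that the law of $\mathcal A(h)$ is determined by its moments. This short argument is taken from \cite[Section 6.3]{KX}. For $x'\ge x$, Proposition \ref{prop:RRV}(b) with $m=1$ gives $\mathfrak p(x',\R)=\PP[\eta_1>x']\le\PP[\eta_1>x]$. Hence $\PP[\eta_m>x]\le\PP[\eta_1>x]^m$. By (c), the number of points above $x$ has an exponential tail, and so does $\mathcal A(h)$. In particular, $\eta_m\to-\infty$.

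The G$\beta$E is the addition with $k=0$ and $\alpha_0=1$. For it $z_N=1$, $\mu_N=2$ and $\sigma=N^{1/3}$. In this case Proposition \ref{prop:RRV}(a) and $\eta_m\to-\infty$ give $\mathcal X_N(h)\Rightarrow\mathcal A(h)$. Then $\mathcal Y_N(h)\Rightarrow\mathcal A(h)$ by Lemma \ref{lem:laplace}(b). Every moment of $\mathcal Y_N(h)$ is bounded in $N$, so by uniform integrability the limit in Lemma \ref{lem:laplace}(a) equals $\E[\mathcal A(h)^l]$.

That limit is the same for all additions satisfying \eqref{eq_soft}. For any such addition, the method of moments therefore gives $\mathcal Y_N(h)\Rightarrow\mathcal A(h)$, and Lemma \ref{lem:laplace}(b) gives $\mathcal X_N(h)\Rightarrow\mathcal A(h)$.

Every compactly supported continuous function on $(-\infty,+\infty]$ restricts to a test function. So $\sum_i\delta_{\hat\lambda_i}\Rightarrow\sum_i\delta_{\eta_i}$ in the vague topology on $(-\infty,+\infty]$, see \cite[Theorem 16.16]{Ka}. In this topology the $m$ largest points depend continuously on the configuration, at every configuration with infinitely many points. So they converge as well. Since $\sigma/N^{1/3}\to\tilde C$, the theorem follows.
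\end{proof}

\section{Further studies}
The series \eqref{eq_limit} takes the place of the Brownian bridge functional of \cite{KX} and \cite{GXZ}, which our proof does not produce. It would be interesting to match \eqref{eq_limit} term by term with the Brownian expansion of \cite{Xu}. We expect $\sQ^+$ and $\sQ^-$ to correspond to the paired jumps there, and $(\theta^{-1}-1)\partial_x$ to the area term.

We do not address the conjecture of \cite[Section 7.2]{KX} on additions of arbitrary spectra. The product form of \eqref{eq_bgf} is used in \eqref{eq_conjugate}. Without it, $\partial_i\log\tilde G$ depends on all the variables, and $\sL$ has further terms that would need to be estimated.

\end{document}
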